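\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\Ima}{\mathrm{Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf IMPLICATIONS OF THE HIGGS DIPHOTON RATE\\ FOR LIGHT GAUGINOS}\\[0.5cm]
ABSTRACT
\end{center}
\begin{quote}
We show that a chargino heavier than the wino mass parameter $|M_2|$ must lower the rate of $h\to\gamma\gamma$ when CP is conserved, and we bound the rate for arbitrary phases. The bounds hold at one loop for any number of Higgs doublets and do not depend on how the chargino decays. If the Higgs boson has standard couplings and no other new loop compensates, LHC data require the lightest chargino to be lighter than $1.33|M_2|$, and $|M_2|>34$ GeV. With arbitrary phases these limits become $2.31|M_2|$ and 26 GeV. They replace the known upper limits of 75--80 GeV for a light wino. For real parameters and $|M_2|\ge m_h/2$ we find the best possible limit.
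\end{quote}

A light gaugino constrains the rest of the supersymmetric spectrum. For unified supergravity with a gluino of a few GeV, de Campos and Valle \cite{CV} found a region consistent with the $Z$ data, in which the lightest chargino lies below about 75 GeV. Feng, Polonsky and Thomas \cite{FPT} later described a window with small $M_2$ and $\mu$ in which this mass approaches $M_W$. QCD measurements have since excluded such a gluino whatever its decays \cite{Janot,KS}, but they say nothing about the wino unless gaugino masses are unified. The $Z$ width allows $M_2=0$. The direct limit of 103.5 GeV on the chargino assumes particular decays, and can be evaded \cite{BJW}.

The best general upper limit that we know on the lightest chargino mass $m_1$ is
\begin{equation}
m_1^2\le |M_2|^2+M_W^2 . \label{old}
\end{equation}
It goes back to Weinberg \cite{W}, and its neutralino counterparts are in \cite{P}. It is attained in the minimal supersymmetric standard model (MSSM), so the mass matrix alone can give nothing better.

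The chargino loop in $h\to\gamma\gamma$ is well known in the MSSM \cite{DDHI,BDF,Casas,BJW}. These works study how large it can be, and ref. \cite{BDF} bounds the enhancement analytically. A suppression at $M_2=0$ can be read off from the MSSM low-energy formula quoted in \cite{BDF,BJW}. It is also known that the diphoton rate disfavours fermions which get most of their mass from the Higgs field \cite{Loryon}.

In this note we determine how {\it small} the chargino loop can be, and use the answer to go beyond eq. (\ref{old}). We need two experimental inputs.
\begin{enumerate}
\item The limit $m_1\ge45$ GeV from the total $Z$ width \cite{CV,FPT}. It holds for any wino--higgsino mixing, because the vector coupling of a chargino to the $Z$ is at least $\frac12-\sin^2\theta_W$.
\item The diphoton signal strengths $1.04^{+0.10}_{-0.09}$ \cite{ATLAS} and $1.12\pm0.09$ \cite{CMS}. Let $\kappa^2$ be the diphoton width divided by its standard value. We impose $\kappa\ge0.9$, a rate which is 2.5 and 3.4 standard deviations below these measurements. New Higgs decay modes can only lower the signal strength further.
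\end{enumerate}
We take $m_h=125.2$ GeV and $M_W=80.4$ GeV.

The models we consider have the standard gauge group, any number of pairs of Higgs doublets and any number of neutral singlets. R parity may be broken, provided the mixing of charginos with leptons is negligible. We use tree-level masses and one-loop amplitudes. We assume that $h$ is the standard combination of doublets, so that it multiplies all their expectation values by $1+h/v$, and that it is produced at the standard rate. Other new loops are left out for now and discussed at the end.

After rephasing the wino, the chargino mass matrix is
\begin{equation}
X=\begin{pmatrix} M & c^T\\ b&\mu\end{pmatrix},\qquad M=|M_2|,\qquad |b|^2+|c|^2=2M_W^2 . \label{X}
\end{equation}
The vectors $b,c$ are linear in the doublet expectation values, and $\mu$ is an arbitrary complex matrix independent of them. Let $e$ be the unit vector along the wino and $\Pi=ee^\dagger$. The Higgs coupling matrix is then
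\begin{equation}
Y=v\,\frac{\partial X}{\partial h}=\Pi X+X\Pi-2M\Pi . \label{Y}
\end{equation}
Choose orthonormal bases with $X\xi_i=m_i\eta_i$ and $X^\dagger\eta_i=m_i\xi_i$, where $m_1\le m_2\le\dots$. Denote their wino components by $U_i=e^\dagger\eta_i$ and $V_i=e^\dagger\xi_i$. The photon couples diagonally, so only the diagonal Higgs couplings enter the loop. By eq. (\ref{Y}) these are
\begin{equation}
y_i\equiv\frac{\eta_i^\dagger Y\xi_i}{m_i}=|U_i|^2+|V_i|^2-\frac{2M}{m_i}\,U_i^*V_i . \label{y}
\end{equation}

The standard one-loop result \cite{Dj} is
\begin{equation}
a^2\kappa^2=|a-S|^2+|P|^2,\qquad S=\sum_iF(m_i)\,\Rea y_i,\qquad P=\sum_iG(m_i)\,\Ima y_i . \label{rate}
\end{equation}
Here $a=8.33-1.83=6.5$ comes from the $W$ and top loops, and $P=0$ for real parameters. For a fermion of mass $|\lambda|$, with $\tau=m_h^2/4\lambda^2$,
\[
F=\frac{2[\tau+(\tau-1)f]}{\tau^2},\qquad G=\frac{2f}{\tau}.
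\]
Here $f=\arcsin^2\sqrt\tau$ for $\tau\le1$, and $f=(\pi/2+iu)^2$ for $\tau=\cosh^2u>1$. For $|\lambda|\ge m_h/2$ we also have the Feynman parameter forms
\begin{equation}
\{F,\;G\}=4\int_0^1dx\int_0^{1-x}dy\;\{1-4xy,\;1\}\,\frac{\lambda^2}{\lambda^2-xy\,m_h^2}. \label{feyn}
\end{equation}
Since $4xy\le1$, both functions are positive and decrease with $|\lambda|$ in this range: $F$ from 2 to $4/3$, and $G$ from $\pi^2/2$ to 2.

We need two estimates, valid for all $\lambda\ge45$ GeV:
\begin{align}
|a-2F(\lambda)(1-z)|&\le a-\tfrac83+\tfrac83|z|\qquad(-1\le z\le1), \label{Fb}\\
|G(\lambda)|&\le\tfrac12\pi^2\min(1,\,2\lambda/m_h). \label{Gb}
\end{align}
The left side of (\ref{Fb}) is convex in $z$, and the right side is linear on $[-1,0]$ and on $[0,1]$. At $z=1$ they are equal. It is therefore enough to check $z=0$ and $z=-1$, that is,
\[
|a-2F|\le a-\tfrac83,\qquad |a-4F|\le a .
\]
For $\lambda\ge m_h/2$ these inequalities and (\ref{Gb}) follow from the ranges just given.

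For $45\mbox{ GeV}\le\lambda<m_h/2$ put $t=\tanh^2u$. Then $u\le0.858$, $t\le0.484$, and
\[
F=2(1-t)(1+tf),\qquad 1.731\le\Rea f\le2.468,\qquad \Ima f=\pi u .
\]
The function $2(1-t)(1+1.731t)$ is concave and exceeds 1.896 at both ends of the range of $t$. The function $2(1-t)(1+2.468t)$ never exceeds 2.44, and $t(1-t)\le1/4$. Hence
\[
1.896\le\Rea F\le2.44,\qquad 0\le\Ima F\le1.35 .
\]
This gives $|a-2F|^2\le14.63<(a-8/3)^2$ and $|a-4F|^2\le39.8<a^2$, which proves (\ref{Fb}). Finally, $\cosh u\ge1+4u^2/\pi^2$ gives
\[
|G|=\frac{\pi^2/2+2u^2}{\cosh^2u}\le\frac{\pi^2}{2\cosh u}=\frac{\pi^2\lambda}{m_h},
\]
which proves (\ref{Gb}).

We can now state the first result. {\it Suppose that $m_1\ge45$ GeV and $r\equiv M/m_1\le1$. Define $a_0=a-8/3$, $k=8r/3$ and $p=2M\sup_{\lambda\ge m_1}|G(\lambda)|/\lambda$. Then, for arbitrary phases,
\begin{equation}
a^2\kappa^2\le\max_{0\le z\le1}\left[(a_0+kz)^2+p^2(1-z^2)\right]. \label{gen}
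\end{equation}
If $P=0$, then
\begin{equation}
\kappa\le1-\frac{8}{3a}\left(1-\frac{M}{m_1}\right). \label{lin}
\end{equation}}

To prove this, set $w_i=(|U_i|^2+|V_i|^2)/2$ and drop the states with $w_i=0$, which do not contribute. Completeness gives $\sum_iw_i=1$. The numbers $\zeta_i=U_i^*V_i/w_i$ satisfy $|\zeta_i|\le1$. By eqs. (\ref{y}) and (\ref{rate}), the vector $(a-S,\,P)$ in $\mathbb C^2$ is the average, with weights $w_i$, of the vectors
\[
\left(a-2F(m_i)\Big[1-\frac{M}{m_i}\Rea\zeta_i\Big],\;\; -\frac{2M}{m_i}\,G(m_i)\,\Ima\zeta_i\right).
\]
Put $z_i=|\Rea\zeta_i|$. By (\ref{Fb}) the first component has modulus at most $a_0+kz_i$. The second has modulus at most $p\sqrt{1-z_i^2}$. An average is no longer than the longest vector averaged, which proves (\ref{gen}). The first components alone give $|a-S|\le a_0+k$, which is (\ref{lin}) when $P=0$.

The reason for the result is visible in eq. (\ref{y}). When $M=0$ the couplings $y_i$ are non-negative and add up to 2. Extra doublets can share this total among more states, but they cannot reduce it.

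For real parameters, $\kappa\ge0.9$ and eq. (\ref{lin}) give $r\ge0.756$. Therefore
\begin{equation}
m_1<1.33\,|M_2|,\qquad |M_2|>34\mbox{ GeV}. \label{real}
\end{equation}
Both statements are automatic if $r>1$. Unlike eq. (\ref{old}), this limit goes to zero with the wino mass.

For arbitrary phases, note that the right side of (\ref{gen}) increases with $k$ and $p$, so each may be replaced by an upper bound. If $p^2\le k(a_0+k)$ the maximum is at $z=1$. Whenever $p>k$, maximizing over all real $z$ gives
\begin{equation}
a^2\kappa^2\le p^2+\frac{a_0^2}{1-k^2/p^2}. \label{closed}
\end{equation}
By (\ref{Gb}) we may take $p=\pi^2r$, which gives $a^2\kappa^2\le15.86+97.41\,r^2$. Alternatively we may take $p=2\pi^2M/m_h$ and $k=8M/(135\mbox{ GeV})$, which gives $a^2\kappa^2\le17.12+0.02486\,(M/\mbox{GeV})^2$. The data require $a^2\kappa^2\ge34.22$, so
\begin{equation}
m_1<2.31\,|M_2|,\qquad |M_2|>26\mbox{ GeV}. \label{cplx}
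\end{equation}

The models of ref. \cite{CV} have $M\le7$ GeV. The second choice then gives $p\le1.11$ and $k\le0.415$. For these values the maximum in (\ref{gen}) is at $z=1$, and $\kappa^2\le0.43$. The same holds in the few-GeV window of ref. \cite{FPT}. Both regions thus predict less than half of the standard diphoton rate, for any phases and any chargino decays.

We turn next to the optimal limit. So far we have not used the size of $b$ and $c$ in eq. (\ref{X}). To include it, give the signed mass $\lambda=\pm m_i$ the weight $|U_i\pm V_i|^2/4$, and denote the corresponding average by $\langle\;\rangle$. The weights add up to one. The wino entries of $X$, $XX^\dagger$ and $X^\dagger X$ give
\[
\sum_im_iU_iV_i^*=M,\qquad \sum_im_i^2|U_i|^2=M^2+|c|^2,\qquad \sum_im_i^2|V_i|^2=M^2+|b|^2 .
\]
Together with eq. (\ref{y}), these yield the sum rules
\begin{equation}
\langle\lambda\rangle=M,\qquad \langle\lambda^2\rangle=M^2+M_W^2,\qquad S=2\left\langle F(\lambda)\Big(1-\frac M\lambda\Big)\right\rangle . \label{sum}
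\end{equation}
The second of them implies eq. (\ref{old}). Minimizing $S$ is now a moment problem, which we solve by the classical interpolation method of Chebyshev and Markov \cite{KN}.

The second result is the following. {\it Let $m_h/2\le M<m\le(M^2+M_W^2)^{1/2}$, and define $L$ by $(m-M)(L+M)=M_W^2$. Every matrix (\ref{X}) with $m_1\ge m$, of any size and with any phases, satisfies
\begin{equation}
S\ge S_*(M,m)\equiv\frac{2M_W^2}{m+L}\left[\frac{F(m)}{m}+\frac{F(L)}{L}\right]. \label{sharp}
\end{equation}
Equality holds in the MSSM with $\tan\beta=1$ and $\mu=m-L-M$, where $m_1=m$.}

For the proof, note first that the upper restriction on $m$ is equivalent to $L\ge m$. Let $\langle\;\rangle_*$ be the average with weight $(L+M)/(L+m)$ at $\lambda=m$ and weight $(m-M)/(L+m)$ at $\lambda=-L$. Its mean is $M$ and its variance is $(m-M)(L+M)=M_W^2$. By (\ref{sum}), the two averages agree on all polynomials of degree at most two.

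For $|s|<m$ define
\[
q_s(\lambda)=\frac1{\lambda-s}+\frac{(\lambda-m)(\lambda+L)^2}{(\lambda-s)(m-s)(L+s)^2}.
\]
The poles at $\lambda=s$ cancel, so $q_s$ is such a polynomial. Its second term is non-negative for $|\lambda|\ge m$ and vanishes at $\lambda=m$ and $\lambda=-L$. Therefore
\begin{equation}
\Big\langle\frac1{\lambda-s}\Big\rangle\le\langle q_s\rangle=\langle q_s\rangle_*=\Big\langle\frac1{\lambda-s}\Big\rangle_* . \label{radau}
\end{equation}
By eq. (\ref{feyn}), $F(\lambda)(1-M/\lambda)$ is an integral, with non-negative weight, of the functions
\[
\frac{\lambda(\lambda-M)}{\lambda^2-s^2}=1-\frac12\,\frac{M-s}{\lambda-s}-\frac12\,\frac{M+s}{\lambda+s},\qquad s=m_h\sqrt{xy}.
\]
Since $0\le s\le m_h/2\le M<m$, both $M-s$ and $M+s$ are non-negative, and (\ref{radau}) applies to $s$ and to $-s$. Hence $S\ge2\langle F(\lambda)(1-M/\lambda)\rangle_*$, which evaluates to the right side of (\ref{sharp}).

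In the stated MSSM example $X$ is real and symmetric, with off-diagonal entries $M_W$ and eigenvalues $m$ and $-L$. Its weights sit at these two points and have mean $M$. Its average is therefore $\langle\;\rangle_*$, which completes the proof.

Under the hypotheses of (\ref{sharp}) we have $0\le F(\lambda)(1-M/\lambda)\le4$, so $0\le S\le8$. The amplitude thus cannot recover its size by changing sign. For $P=0$ the condition $\kappa\ge0.9$ is then equivalent to $S\le0.65$, and the limit on the chargino mass is
\begin{equation}
S_*(M,m_1)\le0.65 . \label{best}
\end{equation}
The function $S_*$ is non-decreasing in $m$, being a minimum over a shrinking set of matrices. The largest $m_1$ allowed by (\ref{best}) and (\ref{old}) is reached in the MSSM, so our two inputs cannot give a better limit for real parameters. At the mass where (\ref{old}) is saturated, $L=m$ and $S_*=2M_W^2F(m)/m^2$. This exceeds 0.65 up to $M\simeq145$ GeV, so the improvement over eq. (\ref{old}) extends that far.

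\begin{table}[ht]
\centering
\begin{tabular}{l|cccccccc}
$|M_2|$ & $\le26$ & 30 & 40 & 50 & 65 & 80 & 100 & 120\\ \hline
eq. (\ref{old}) & 85 & 86 & 90 & 95 & 104 & 114 & 129 & 145\\
any phases & none & 63 & 67 & 74 & 88 & 106 & 129 & 145\\
real parameters & none & none & 53 & 67 & 80 & 98 & 120 & 141
\end{tabular}
\caption{Upper limits on the lightest chargino mass in GeV, rounded up. ``None'' means that no mass is allowed. The last four entries of the bottom row come from the optimal limit.}
\end{table}

Table 1 collects the limits. For arbitrary phases we used (\ref{cplx}), (\ref{old}), and (\ref{closed}) with $p=2G(m_1)r$. For real parameters we used (\ref{real}) when $M<m_h/2$ and (\ref{best}) otherwise. The bounds are monotonic in $m_1$, so each entry can be checked by one evaluation. For example, $M=50$ GeV and $m_1=74$ GeV give $G=2.84$ and $a^2\kappa^2\le33.6$. Similarly, $M=100$ GeV and $m=120$ GeV give $L=223$ GeV, $F(m)=1.429$, $F(L)=1.359$ and $S_*=0.68$.

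The result also strengthens the direct searches. Where the limit $m_1\ge103.5$ GeV applies, eq. (\ref{old}) gives $|M_2|>65$ GeV. At this chargino mass $S_*=0.68$ for $M=85$ GeV. Lowering $M$ lowers $L$ and so raises $S_*$. For real parameters we therefore obtain $|M_2|>85$ GeV.

We now return to the assumptions. Other charged particles, higher orders, or a non-standard admixture in $h$ add some vector $\Delta$ to $(a-S,\,P)$. This changes $a\kappa$ by at most $|\Delta|$. The inequalities above can then be used with $0.9$ replaced by $0.9-|\Delta|/a$. We have not proved that $\Delta$ is small in every model. However, rescuing a wino lighter than 7 GeV needs $|\Delta|\ge1.6$, a quarter of the standard amplitude and nearly as much as the top loop. For comparison, ref. \cite{BDF} finds that in natural spectra stops can raise $\kappa$ by about 4\% and staus by about 3\%.

The limits for $M<m_h/2$ and those for arbitrary phases are not claimed to be optimal. In practice the electron electric dipole moment forces $P$ to be tiny, barring cancellations \cite{MPR}. The limits for real parameters then apply, since their proofs use only $P=0$. Note also that eqs. (\ref{real}) and (\ref{cplx}) do not use the value of $|b|^2+|c|^2$. They remain valid if the wino--higgsino--Higgs couplings exceed their supersymmetric values, in which case eq. (\ref{old}) can fail.

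In conclusion, the chargino mass of a light-gaugino model cannot come mainly from electroweak breaking without a large effect on the Higgs diphoton rate. Under the stated assumptions, the upper limit of about 75 GeV of ref. \cite{CV}, and the general limit (\ref{old}), are replaced by a limit proportional to the wino mass. With unified gaugino masses, $|M_2|\simeq0.3|M_3|$, and real parameters, it reads $m_1\lesssim0.4|M_3|$. Together with the $Z$ width it excludes a light wino, without relying on a light gluino or on any chargino decay mode. For real parameters, a future measurement establishing $\kappa\ge0.97$ would give $m_1<1.08|M_2|$, and would improve on eq. (\ref{old}) up to $|M_2|\simeq290$ GeV.

\end{document}
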